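\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{defi}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\sh}{sh}

\title[The Quasi-Partition Algebra in Every Rank and Characteristic]
{The Quasi-Partition Algebra\\ in Every Rank and Characteristic}
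\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W=S^{(n-1,1)}$ be the reflection representation of the symmetric group
over a commutative ring $R$. We construct an explicit basis of
$\End_{RS_n}(W^{\otimes k})$ for all $n$, $k$ and $R$. It is indexed by the
set partitions without singletons of height at most $n$. Daugherty and
Orellana gave a basis for $R=\C$ and $n>2k$. We also construct a
$\Z[x]$-form of their quasi-partition algebra, and find all linear relations
among their basis elements when $n$ is small. Finally, we prove that for
$n\geq3$, Schur--Weyl duality holds on $W^{\otimes k}$ if and only if $n$ is
invertible in $R$ or $k\geq n$.
\end{abstract}

\maketitle

\section*{Introduction}

We study the \emph{quasi-partition algebra} with no restriction on its
parameters or on its ground ring. Let $R$ be a commutative ring, let $V=R^n$
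be the permutation representation of $S_n$, and let $W=S^{(n-1,1)}\subset V$
consist of the vectors with coordinate sum zero. The centralizer of $S_n$ on
$V^{\otimes k}$ is described by the partition algebra of Jones \cite{Jones}
and Martin \cite{Martin}. Our subject is
\[
QP_k(n;R)=\End_{RS_n}(W^{\otimes k}),\qquad n\geq2,\quad k\geq1.
\]
Daugherty and Orellana \cite{DO} introduced this algebra for $R=\C$. They
composed each partition diagram $d$ with the projection onto $W^{\otimes k}$
to obtain an operator $\bar d$. Their main theorem says that, for
$n\geq 2k+1$, the $\bar d$ form a basis as $d$ runs over the set $\cD_k$ of
diagrams without singletons.

Benkart, Halverson and Harman \cite{BHH} later computed the dimension of
$QP_k(n;\C)$ for all $n$, and the basis theorem is known over $\C$ for
$n\geq2k$. Scrimshaw \cite{Scr} proved that the quasi-partition algebra is
cellular. Orellana, Wallace and Zabrocki \cite{OWZ} realized it, for nonzero
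parameter, as an idempotent truncation of the partition algebra, and
constructed its simple modules. More is known for $V^{\otimes k}$. There the
orbit basis describes the centralizer for every $n$ \cite{HR,BH}, and
Schur--Weyl duality holds over every commutative ring, by Bowman, Doty and
Martin \cite{BDM} and by Donkin \cite{Donkin}. There are two obstacles to
passing from $V$ to $W$: the projected orbit basis is linearly dependent, and
the projection does not exist unless $n$ is invertible in $R$.

We attach to each $d\in\cD_k$ a \emph{height} $h(d)\in\{2,\dots,2k\}$ and an
explicit operator $\widehat d$ defined over $\Z$. Our main result,
Theorem~\ref{thm:basis}, is that
\[
\{\widehat d\mid d\in\cD_k,\ h(d)\leq n\}
\quad\text{is a basis of } QP_k(n;R)\text{ for all $n$, $k$ and $R$,}
\]
while $\widehat d=0$ if $h(d)>n$. The idea is to use all $n$ of the bases
$\{v_i-v_a\}_{i\neq a}$ of $W$ at once; the case $a=1$ is the basis used in
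\cite{DO}. This splits $\End(W^{\otimes k})$ into $\End(W)$ and a permutation
module. The splitting was suggested by a theorem of Alperin \cite{Alperin},
which says that in characteristic $p$ the restriction of $\End(W)$ to a
$p$-subgroup is a permutation module.

The structure constants of the generic algebra in \cite{DO} have poles at
$x=0$. We show that the $\widehat d$ lift to a basis whose structure constants
lie in $\Z[x]$ (Theorem~\ref{thm:form}). The lifts of height greater than $n$
give a basis of the linear relations among the $\bar d$
(Corollary~\ref{cor:relations}).

We then settle the other half of Schur--Weyl duality. In contrast with
$V^{\otimes k}$, it can fail. By Theorem~\ref{thm:duality}, for $n\geq 3$,
\[
RS_n\to\End_{QP_k(n;R)}(W^{\otimes k})\text{ is surjective}
\quad\Longleftrightarrow\quad n\in R^\times\text{ or }k\geq n.
\]
If $k\geq2$, and either $n$ is odd or $R$ has no $2$-torsion, then the
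cokernel is a free $R/nR$-module of rank $\binom{n-1}{k}\binom{n-2}{k-1}$.

Two questions remain. For even $n$, the $2$-torsion of $R$ can contribute a
further summand to this cokernel, and we do not compute its size. Also, our
basis consists of linear combinations of the $\bar d$, and we do not give a
rule selecting a subset of the $\bar d$ that is a basis when $n<2k$.

\section{The Partition Algebra and Its Projection}

In this section we fix notation and state the results that we use from the
literature. Throughout, $n\geq2$ and $k\geq1$.

\subsection{Diagrams}
Put $[k]=\{1,\dots,k\}$ and $[k']=\{1',\dots,k'\}$. A \emph{$k$-diagram} is a
set partition of $[k]\cup[k']$, drawn with $[k]$ on top. We write $|d|$ for
the number of blocks of $d$, and $d\leq g$ if $d$ refines $g$. The M\"obius
function of this order is $\mu$. Let $\cD_k$ be the set of $k$-diagrams with no
block of size one.

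The partition algebra $P_k$ is the free $\Z[x]$-module on the $k$-diagrams. To
form $d_1d_2$, stack $d_1$ above $d_2$ and replace each component lying
entirely in the middle row by a factor $x$. The identity $1$ has blocks
$\{i,i'\}$, and $\otimes$ denotes juxtaposition. The diagram $p_i$ is obtained
from $1$ by splitting $\{i,i'\}$ into singletons.

\subsection{The action on tensor space}
Let $v_1,\dots,v_n$ be the standard basis of $V$, with dual basis $v_i^*$, and
put $v=v_1+\dots+v_n$. We write $V_R$ and $W_R$ when the ring needs to be
specified. A \emph{word} is a tensor $v_{i_1}\otimes\dots\otimes v_{i_k}$, and
$\langle\ ,\ \rangle$ is the bilinear form for which the words are
orthonormal.

A \emph{labeling} is a function $\ii\colon[k]\cup[k']\to[n]$, $t\mapsto i_t$.
Its \emph{shape} $\sh(\ii)$ is the diagram whose blocks are its nonempty
fibers. The algebra $P_k$ acts on $V^{\otimes k}$, with $x$ acting as $n$, by
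\begin{equation}\label{eq:action}
\langle d(v_{i_{1'}}\otimes\dots\otimes v_{i_{k'}}),\,
v_{i_1}\otimes\dots\otimes v_{i_k}\rangle=
\begin{cases}1&\text{if }\sh(\ii)\geq d,\\0&\text{otherwise.}\end{cases}
\end{equation}
This action commutes with $S_n$, and the diagrams act by linearly independent
operators when $n\geq2k$ \cite{Jones,HR}. So an element of $P_k[x^{-1}]$ that
annihilates $V_\Q^{\otimes k}$ for all large $n$ is zero.

An $RS_n$-module $X$ has the \emph{double centralizer property} if every
$R$-linear endomorphism of $X$ commuting with $\End_{RS_n}(X)$ is induced by
an element of $RS_n$. We write $M^\lambda$ for the Young permutation module of
a composition $\lambda$ of $n$.

\begin{theorem}[\cite{BDM}]\label{thm:BDM}
Over every commutative ring, $V^{\otimes k}$ has the double centralizer
property.
\end{theorem}

\begin{theorem}[\cite{Donkin}]\label{thm:Donkin}
Let $\Sigma$ be a set of partitions of $n$ that is closed upwards in the
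dominance order. Over every field, $\bigoplus_{\lambda\in\Sigma}M^\lambda$ has
the double centralizer property.
\end{theorem}

These two theorems are needed only in Section~\ref{sec:duality}.

\subsection{Projected diagrams}
Let $\pi=1-x^{-1}p_1\in P_1[x^{-1}]$. When $n$ is invertible, $\pi$ acts as
the projection of $V$ onto $W$ along $Rv$. Following \cite{DO,OWZ}, define the
generic quasi-partition algebra and its projected diagrams by
\[
QP_k(x)=\pi^{\otimes k}P_k[x^{-1}]\pi^{\otimes k},\qquad
\bar d=\pi^{\otimes k}d\,\pi^{\otimes k}.
\]
If $d$ has a singleton, then $p_id=xd$ or $dp_i=xd$ for some $i$, and so
$\bar d=0$. If $d\in\cD_k$, then $\bar d-d$ is a combination of diagrams with
singletons. Hence $\{\bar d\mid d\in\cD_k\}$ is a $\Z[x^{\pm1}]$-basis of
$QP_k(x)$.

\section{The Quasi-Partition Algebra over a Commutative Ring}

In this section we construct a basis of $QP_k(n;R)$. This algebra is the space
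of fixed points of $S_n$ acting by conjugation on
$\End(W^{\otimes k})=\End_R(W)^{\otimes k}$, so we begin by describing that
action.

\subsection{Moving the base point}
For each $a\in[n]$, the vectors $v_i-v_a$ with $i\neq a$ form a basis of $W$,
and the restrictions of the $v_i^*$ with $i\neq a$ form the dual basis. The
corresponding matrix units are
\[
E^a_{ij}\colon W\to W,\qquad w\mapsto v_j^*(w)\,(v_i-v_a)\qquad(i,j\neq a).
\]
They satisfy $\sigma E^a_{ij}\sigma^{-1}=E^{\sigma(a)}_{\sigma(i)\sigma(j)}$
for $\sigma\in S_n$, as well as
\begin{equation}\label{eq:units}
E^a_{ij}=E^a_{jj}-E^i_{jj}\quad(i\neq j),\qquad\qquad
\sum_{j\neq a}E^a_{jj}=1.
\end{equation}
For a labeling $\ii$ that avoids the value $a$, put
\[
E^a_\ii=E^a_{i_1i_{1'}}\otimes\dots\otimes E^a_{i_ki_{k'}}.
\]

\begin{defi}
Let $k\geq2$. A $k$-diagram is \emph{admissible} if $k$ and $k'$ lie in the
same block and $(k-1)'$ lies in a different one. An \emph{admissible $k$-pair}
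$(a,\ii)$ consists of $a\in[n]$ and a labeling $\ii$ that avoids $a$ and has
admissible shape.
\end{defi}

\begin{lemma}\label{lem:split}
For $k\geq2$ we have
$\End(W^{\otimes k})=\bigl(\End(W^{\otimes k-1})\otimes1\bigr)\oplus F_k$,
where $F_k$ is free on the $E^a_\ii$ with $(a,\ii)$ an admissible $k$-pair.
\end{lemma}

\begin{proof}
By the first identity in \eqref{eq:units}, the $E^a_{jj}$ span $\End(W)$ as
both $a$ and $j$ vary. So $\End(W^{\otimes k})$ is spanned by the operators
$\Phi\otimes E^a_{jj}$. Expanding $\Phi$ in matrix units \emph{at the same
base point $a$}, we may take $\Phi=E^a_\ii$, where $\ii$ is a labeling of the
first $k-1$ columns. If $j\neq i_{(k-1)'}$, then $\Phi\otimes E^a_{jj}$ comes
from an admissible pair. If $j=i_{(k-1)'}$, the second identity in
\eqref{eq:units} gives
\[
\Phi\otimes E^a_{jj}=\Phi\otimes1-\sum_{l\neq a,j}\Phi\otimes E^a_{ll},
\]
and every term of the last sum comes from an admissible pair.

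There are $n(n-2)(n-1)^{2k-2}$ admissible pairs. Adding a basis of
$\End(W^{\otimes k-1})\otimes1$, we obtain a spanning family of size
\[
\bigl(n(n-2)+1\bigr)(n-1)^{2k-2}=(n-1)^{2k}.
\]
This is the rank of the free module $\End(W^{\otimes k})$. Since $R$ is
commutative, the family is a basis.
\end{proof}

\begin{lemma}\label{lem:one}
$\End_{RS_n}(W)=R\cdot1$.
\end{lemma}

\begin{proof}
For $n=2$ the module $W$ has rank one. Let $n\geq3$ and
$\phi\in\End_{RS_n}(W)$. The stabilizer of $1$ induces all permutations of the
basis $\{v_i-v_1\}$. So in this basis $\phi=\alpha+\beta J$, where
$\alpha,\beta\in R$ and $J$ is the all-ones matrix. Then $\phi-\alpha$ kills
$v_2-v_3$, which generates $W$ as an $RS_n$-module. Hence $\phi=\alpha$.
\end{proof}

\subsection{The height of a diagram}
We now match the admissible diagrams with the diagrams without singletons. For
$d\in\cD_k$ with $d\neq1$, let $r=r(d)$ be the largest index such that
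$\{r,r'\}$ is not a block of $d$. Since $d$ has no singletons, $r\geq2$.
Delete the columns to the right of $r$, and perform the following two steps in
order.
\begin{enumerate}
\item If $r$ and $r'$ lie in different blocks, break the block of $r$ into
singletons, and then move $r$ into the block of $r'$.
\item If the block of $r'$ contains $(r-1)'$, remove $r$ and $r'$ from it and
make $\{r,r'\}$ a new block.
\end{enumerate}
Call the resulting $r$-diagram $d^\circ$. We also set $r(1)=1$.

\begin{lemma}\label{lem:bijection}
For $2\leq r\leq k$, the map $d\mapsto d^\circ$ is a bijection from
$\{d\in\cD_k\mid r(d)=r\}$ to the set of admissible $r$-diagrams.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set of $r$-diagrams in which $r$ and $r'$ lie in a
common block of size at least three. Step (1) is a bijection onto
$\mathcal G$. Its inverse fixes a diagram without singletons, and otherwise
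gathers all the singletons, together with $r$, into a new block. Step (2)
fixes the admissible members of $\mathcal G$. It maps the other members
bijectively to the diagrams having $\{r,r'\}$ as a block, and the inverse
merges $\{r,r'\}$ with the block of $(r-1)'$. These are exactly the admissible
diagrams outside $\mathcal G$.
\end{proof}

\begin{defi}
For $d\in\cD_k$ with $r=r(d)\geq2$, define the \emph{height} $h(d)$ and the
operator $\widehat d$ on $W^{\otimes k}$ by
\[
h(d)=|d^\circ|+1,\qquad\qquad
\widehat d=\sum_{a=1}^n\ \sum_{\substack{\ii\text{ avoids }a\\
\sh(\ii)=d^\circ}}E^a_\ii\otimes1^{\otimes k-r}.
\]
For the identity diagram, put $h(1)=2$ and $\widehat1=1$.
\end{defi}

An admissible $r$-diagram has between $2$ and $2r-1$ blocks, and the upper
bound is attained. So the largest height on $\cD_k$ is $2k$.

\subsection{Basis for $QP_k(n;R)$}

\begin{theorem}\label{thm:basis}
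For every commutative ring $R$ and all $n\geq2$ and $k\geq1$, the algebra
$QP_k(n;R)$ is a free $R$-module with basis
\[
\{\widehat d\mid d\in\cD_k,\ h(d)\leq n\}.
\]
If $h(d)>n$, then $\widehat d=0$.
\end{theorem}

\begin{proof}
Iterating Lemma~\ref{lem:split} gives a decomposition of $RS_n$-modules
\begin{equation}\label{eq:decomp}
\End(W^{\otimes k})=\bigl(\End(W)\otimes1^{\otimes k-1}\bigr)\oplus
\bigoplus_{r=2}^k\bigl(F_r\otimes1^{\otimes k-r}\bigr).
\end{equation}
By Lemma~\ref{lem:one}, the fixed points of the first summand are the scalars.
The module $F_r$ is the permutation module on the admissible $r$-pairs, so the
orbit sums form a basis of its fixed points. Two admissible pairs lie in the
same orbit exactly when their labelings have the same shape. An admissible
diagram $g$ occurs as a shape exactly when $|g|\leq n-1$. By
Lemma~\ref{lem:bijection}, the orbit sums are therefore the $\widehat d$ with
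$r(d)=r$ and $h(d)\leq n$. If $h(d)>n$, the sum defining $\widehat d$ is
empty.
\end{proof}

\begin{corollary}\label{cor:rank}
We have $QP_k(n;R)\cong R\otimes_\Z QP_k(n;\Z)$. The rank of this algebra is
\[
1+\sum_{r=2}^k\sum_{q=1}^{n-1}\bigl(S(2r-1,q)-S(2r-2,q)\bigr),
\]
where $S(m,q)$ is the Stirling number of the second kind.
\end{corollary}

\begin{proof}
The basis is defined over $\Z$. There are $S(2r-1,q)$ $r$-diagrams with $q$
blocks that join $r$ to $r'$, and $S(2r-2,q)$ of them are not admissible.
\end{proof}

For $n\geq2k$ this is the alternating sum of Bell numbers found in \cite{DO}.
For $k=3$ and $n=2,3,4,5,6$, the ranks are $1,11,31,40,41$.

\begin{remark}
Compatibility with base change is not automatic. For instance,
$W_R^{S_n}=\{cv\mid nc=0\}$ for $n\geq3$. Note also that \eqref{eq:decomp}
applies to every subgroup $G\leq S_n$. It expresses
$\End_{RG}(W^{\otimes k})$ as the direct sum of $\End_{RG}(W)$ and the free
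module on the $G$-orbits of admissible pairs.
\end{remark}

\section{An Integral Form and Relations}

In this section we lift the $\widehat d$ to the generic algebra. The lifts
will form a basis of
\[
\cQ_k=QP_k(x)\cap P_k\,\pi^{\otimes k}.
\]
This is a $\Z[x]$-subalgebra of $QP_k(x)$: if $y\pi^{\otimes k}$ and
$y'\pi^{\otimes k}$ lie in $QP_k(x)$, then their product is
$yy'\pi^{\otimes k}$. Clearing denominators shows that
$\cQ_k[x^{-1}]=QP_k(x)$. If $y\in P_k$ and $y\pi^{\otimes k}\in\cQ_k$, then
$y\pi^{\otimes k}$ acts on $W_\Q^{\otimes k}$ as $y$ does. It therefore
preserves $V_\Z^{\otimes k}\cap W_\Q^{\otimes k}=W_\Z^{\otimes k}$. So for
every $R$, setting $x=n$ gives an algebra homomorphism
\begin{equation}\label{eq:special}
R\otimes_{\Z[x]}\cQ_k\longrightarrow QP_k(n;R).
\end{equation}

\subsection{Expansion in projected diagrams}
Let $g$ be an $r$-diagram. Call $U\subseteq[r]\cup[r']$ \emph{movable} if
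$U\cap[r']$ is a union of blocks of $g$, and let $b(U)$ be the number of these
blocks. For $U\neq\emptyset$, let $g^U$ be obtained from $g$ by taking the
vertices of $U$ out of their blocks and making $U$ a new block, and let $t(U)$
be the number of blocks of $g$ contained in $U\cap[r]$. Put $g^\emptyset=g$
and $t(\emptyset)=1$. Define
\[
T_g=\sum_{U\text{ movable}}(-1)^{|U\cap[r]|+b(U)}\,x^{t(U)}\,g^U\ \in P_r .
\]

\begin{lemma}\label{lem:T}
The restriction of $T_g$ to $W^{\otimes r}$ is $\sum_a\sum_\ii E^a_\ii$, where
$\ii$ runs over the labelings that avoid $a$ and satisfy $\sh(\ii)\geq g$.
\end{lemma}

\begin{proof}
Fix $a$, and view the sum over $\ii$ as an element of
$V^{\otimes r}\otimes(V^*)^{\otimes r}$. It is the tensor product, over the
blocks $B$ of $g$, of
\[
\sum_{i\neq a}\ \bigotimes_{B\cap[r]}(v_i-v_a)\otimes\bigotimes_{B\cap[r']}v_i^*.
\]
If $B$ meets $[r]$, we may include the term $i=a$, which is zero. Expanding
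then amounts to choosing a subset of $B\cap[r]$ to carry the label $a$, with
one sign for each chosen vertex. The rest of $B$ carries a common unrestricted
label, which contributes a factor $n$ if nothing remains. If
$B\subseteq[r']$, the displayed sum is the unrestricted sum minus the term in
which all of $B$ carries the label $a$.

Altogether, we choose a movable set $U$ to carry the label $a$, with the
stated sign. Summing over $a$ makes $U$ a block, or contributes a factor $n$
if $U=\emptyset$. Now compare with \eqref{eq:action}.
\end{proof}

The term $a=1$ in Lemma~\ref{lem:T} is the operator denoted $[g]$ in
\cite{DO}. For $d\in\cD_k$ with $r=r(d)\geq2$, define
\begin{equation}\label{eq:lift}
\widehat d(x)=\sum_{g\geq d^\circ}\mu(d^\circ,g)\,
\overline{T_g\otimes1^{\otimes k-r}}\ \in QP_k(x),
\end{equation}
where the bar is extended linearly. Put $\widehat1(x)=\pi^{\otimes k}$.

\begin{lemma}\label{lem:lift}
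The element $\widehat d(x)$ lies in $\cQ_k$, and it acts on $W^{\otimes k}$ as
$\widehat d$ for every $n$ and $R$.
\end{lemma}

\begin{proof}
Let $y\in P_k$ be the sum in \eqref{eq:lift} without the bar. By
Lemma~\ref{lem:T} and M\"obius inversion, $y$ restricts to $\widehat d$ on
$W^{\otimes k}$. In particular $(1-\pi^{\otimes k})y\pi^{\otimes k}$
annihilates $V_\Q^{\otimes k}$ for every $n$, so it is zero. Thus
$\widehat d(x)=y\pi^{\otimes k}$, and both claims follow.
\end{proof}

\subsection{Basis for the integral form}
The coordinates of an operator in our basis can be read off from a few of its
matrix entries.

\begin{lemma}\label{lem:dual}
For each $d\in\cD_k$ there are a tensor $u_d\in W_\Z^{\otimes k}$ and a word
$z_d$, which involve only $v_1,\dots,v_{2k}$ and do not depend on $n\geq2k$,
such that
\[
\langle\widehat e\,u_d,z_d\rangle=\delta_{de}
\qquad\text{for all $e\in\cD_k$ with $r(e)\leq r(d)$.}
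\]
\end{lemma}

\begin{proof}
For $d=1$, take $u_d=(v_1-v_2)^{\otimes k}$ and $z_d=v_1^{\otimes k}$.
Otherwise let $r=r(d)$, and choose an admissible $r$-pair $(a,\ii)$ of shape
$d^\circ$ with all values in $[2k]$. Write $c=i_{(r-1)'}$ and $j=i_r$, so that
$a,c,j$ are distinct. Put
\begin{align*}
u_d&=(v_{i_{1'}}-v_a)\otimes\dots\otimes(v_{i_{(r-1)'}}-v_a)\otimes(v_c-v_j)
\otimes(v_1-v_2)^{\otimes k-r},\\
z_d&=v_{i_1}\otimes\dots\otimes v_{i_{r-1}}\otimes v_a\otimes v_1^{\otimes k-r}.
\end{align*}
If $r(e)<r$, then $\widehat e$ is the identity in position $r$. The pairing
vanishes because $v_a^*(v_c-v_j)=0$.

Now let $(b,\mathbf l)$ be an admissible $r$-pair, with $l=l_r$, and consider
$\langle(E^b_{\mathbf l}\otimes1^{\otimes k-r})u_d,z_d\rangle$. Position $r$
contributes
\[
v_a^*\bigl(E^b_{ll}(v_c-v_j)\bigr)=\delta_{ab}(\delta_{lj}-\delta_{lc}).
\]
So we may assume $b=a$. The first $r-1$ positions then contribute $1$ if
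$\mathbf l$ agrees with $\ii$ on the first $r-1$ columns, and $0$ otherwise.
In the first case admissibility gives $l\neq c$. Hence the pairing is $1$ for
$(b,\mathbf l)=(a,\ii)$ and $0$ for every other admissible pair.
\end{proof}

\begin{theorem}\label{thm:form}
The set $\{\widehat d(x)\mid d\in\cD_k\}$ is a $\Z[x]$-basis of $\cQ_k$.
Consequently it is a $\Z[x^{\pm1}]$-basis of $QP_k(x)$ whose structure
constants lie in $\Z[x]$.
\end{theorem}

\begin{proof}
Let $y\in\cQ_k$. It acts on $W^{\otimes k}$ as a fixed element of $P_k$ does.
So by \eqref{eq:action} there is a unique polynomial $\ell_d(y)\in\Z[x]$ whose
value at each $n\geq2k$ is $\langle yu_d,z_d\rangle$. This defines a
$\Z[x]$-linear map $\ell\colon\cQ_k\to\Z[x]^{\cD_k}$. Order $\cD_k$ by $r(d)$.
By Lemma~\ref{lem:dual}, the matrix $\bigl(\ell_d(\widehat e(x))\bigr)$ is
unitriangular, so $\ell$ sends the $\widehat e(x)$ to a basis.

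It remains to show that $\ell$ is injective. Suppose $\ell(y)=0$, and let
$n\geq2k$. By Theorem~\ref{thm:basis}, $y$ acts on $W_\Q^{\otimes k}$ as a
combination of the $\widehat e$, and by unitriangularity this combination is
zero. Since $y=y\pi^{\otimes k}$, it annihilates $V_\Q^{\otimes k}$. This
holds for all $n\geq2k$, so $y=0$.
\end{proof}

\begin{corollary}\label{cor:relations}
Let $R$ be a nonzero commutative ring.
\begin{enumerate}
\item The map \eqref{eq:special} is surjective, and the $\widehat d(x)$ with
$h(d)>n$ give a basis of its kernel. It is an isomorphism if and only if
$n\geq2k$.
\item If $n$ is invertible in $R$, then the operators $\bar d$,
$d\in\cD_k$, span $QP_k(n;R)$. The right sides of \eqref{eq:lift} with
$h(d)>n$, evaluated at $x=n$, form a basis of the linear relations among them.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorems~\ref{thm:basis} and~\ref{thm:form} and
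Lemma~\ref{lem:lift}. If $n$ is invertible, then the domain of
\eqref{eq:special} is $R\otimes_{\Z[x^{\pm1}]}QP_k(x)$, which is free on the
$\bar d$. This gives (2).
\end{proof}

\begin{example}\label{ex:two}
The set $\cD_2$ consists of $1$ and three further diagrams. We separate blocks
by vertical lines, and write $1$ for the unit of $QP_2(x)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|c|l}
d&d^\circ&h(d)&\widehat d(x)\\\hline
\mathsf b=1\,2\,1'\,2'&1\,1'\mid2\,2'&3&x-x\bar{\mathsf b}-\bar{\mathsf e}\\
\mathsf s=1\,2'\mid2\,1'&1'\mid1\,2\,2'&3&
1+\bar{\mathsf s}-x\bar{\mathsf b}-\bar{\mathsf e}\\
\mathsf e=1\,2\mid1'\,2'&1\mid1'\mid2\,2'&4&
-1-\bar{\mathsf s}+2x\bar{\mathsf b}-(x-2)\bar{\mathsf e}
\end{array}
\]
So $\cQ_2$ is spanned by $1$, $\bar{\mathsf s}$,
$x\bar{\mathsf b}+\bar{\mathsf e}$ and $x\bar{\mathsf e}$. For $n=3$, every
relation among the $\bar d$ is a multiple of
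$1+\bar{\mathsf s}+\bar{\mathsf e}-6\bar{\mathsf b}=0$.
\end{example}

\section{Schur--Weyl Duality for the Quasi-Partition Algebra}
\label{sec:duality}

In this section we determine when $W^{\otimes k}$ has the double centralizer
property. For $n=2$ it has rank one and the property is trivial, so we assume
$n\geq3$. Put
\[
C(R)=\End_{QP_k(n;R)}(W_R^{\otimes k}),\qquad
\Delta(R)=\operatorname{coker}\bigl(RS_n\to C(R)\bigr),
\]
and
\[
N=\begin{cases}n-2&\text{if }k=1,\\[2pt]
\binom{n-1}{k}\binom{n-2}{k-1}&\text{if }k\geq2.\end{cases}
\]
Note that $N>0$ if and only if $k<n$. We first compute $\Delta(\Z)$, and then
compare $C(\Z)$ with $C(\F_p)$.

\subsection{Quotients of tensor space}
Let $M_j\subseteq V^{\otimes j}$ be the span of the words with distinct
letters, so that $M_j\cong M^{(n-j,1^j)}$ for $j\leq n$. We say that a module
$X$ \emph{generates} $Y$ if $Y$ is a quotient of a finite direct sum of copies
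of $X$. Let $m\colon V\otimes V\to V$ be the map
$v_i\otimes v_j\mapsto\delta_{ij}v_i$.

\begin{lemma}\label{lem:quot}
Let $k\geq2$.
\begin{enumerate}
\item For $1\leq j<k$ there are surjections of $RS_n$-modules
$W^{\otimes k}\xrightarrow{m\otimes1}V\otimes W^{\otimes k-2}\to M_j$.
\item If $n$ is invertible, then $W^{\otimes k}$ and $V^{\otimes k}$ generate
each other.
\end{enumerate}
\end{lemma}

\begin{proof}
For distinct $i,j,l$ we have $m((v_i-v_j)\otimes(v_i-v_l))=v_i$. So $m$ maps
$W\otimes W$, and hence $V\otimes W$, onto $V$. Applying $m$ repeatedly, we
reach $V\otimes W^{\otimes j-1}$. If $i_1,\dots,i_j$ are distinct, the
coordinate projection to $M_j$ sends
$v_{i_1}\otimes(v_{i_2}-v_{i_1})\otimes\dots\otimes(v_{i_j}-v_{i_1})$ to
$v_{i_1}\otimes\dots\otimes v_{i_j}$. This proves (1).

If $n$ is invertible, then $V\cong W\oplus R$, so
$V\otimes W^{\otimes k-2}\cong W^{\otimes k-1}\oplus W^{\otimes k-2}$. By (1)
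and induction, $W^{\otimes j}$ is a quotient of $W^{\otimes k}$ for
$0\leq j\leq k$. Since $V^{\otimes k}$ is a direct sum of such modules, one of
which is $W^{\otimes k}$, we get (2).
\end{proof}

\subsection{The cokernel over the integers}
In this subsection $V$ and $W$ are taken over $\Z$. Let
$W^\vee=\pi(V)\subset W_\Q$, so that $W^\vee\cong V/\Z v$ and
$W^\vee/W\cong\Z/n$. Choose a basis $w_1,\dots,w_{n-1}$ of $W^\vee$ such that
$nw_1,w_2,\dots,w_{n-1}$ is a basis of $W$. The lattices
\[
L=\Lambda^kW\ \subseteq\ L^\vee=\Lambda^kW^\vee
\]
have rank $\binom{n-1}k$, and $L^\vee/L\cong(\Z/n)^{\binom{n-2}{k-1}}$.

Let $\wedge\colon W^{\otimes k}\to L$ be the natural map. Let
$\alt\colon L\to W^{\otimes k}$ send a wedge of vectors to the signed sum of
their $k!$ tensor products. This is a split injection of abelian groups. For
$\theta\in\End(L)$ put
\[
\widetilde\theta=\alt\circ\,\theta\circ\wedge\ \in\End(W^{\otimes k}).
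\]

\begin{proposition}\label{prop:Z}
Let $k<n$. Then $C(\Z)$ is spanned by the image of $\Z S_n$ and the operators
$\widetilde\theta$, and $\Delta(\Z)\cong(\Z/n)^N$.
\end{proposition}

\begin{proof}
Let $A$ be the image of $\Q S_n$ in $\End(V_\Q^{\otimes k})$. Let
$A_V\subseteq A_W$ be the subrings of $A$ preserving the lattices
$V^{\otimes k}$ and $W^{\otimes k}$, respectively. By Theorem~\ref{thm:BDM},
$A_V$ is the image of $\Z S_n$. The module $L_\Q\cong S^{(n-k,1^k)}$ is
absolutely irreducible, and by Young's rule it occurs exactly once in
$V_\Q^{\otimes k}$. The operator $\widetilde\theta\pi^{\otimes k}$ preserves
this summand and kills all other isotypic components. So it lies in $A$, and
hence in $A_W$.

\smallskip
\noindent\textsl{The case $k=1$.} Here $C(\Z)=\End(W)$ by
Lemma~\ref{lem:one}. The image of $\Z S_n$ preserves $W^\vee$. Conversely, if
$\theta\in\End(W)$ preserves $W^\vee$, then it acts on the cyclic group
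$W^\vee/W$ as an integer $c$. Then $(\theta-c)\pi\in A_V$, so $\theta$ comes
from $\Z S_n$. Finally, $\theta$ preserves $W^\vee$ if and only if the
coefficients of $w_2,\dots,w_{n-1}$ in $\theta(nw_1)$ are divisible by $n$.
Thus $\Delta(\Z)\cong(\Z/n)^{n-2}$.

\smallskip
From now on let $k\geq2$. By Lemma~\ref{lem:quot}(2), $A$ acts faithfully on
$W_\Q^{\otimes k}$. The double centralizer theorem over $\Q$ then identifies
$C(\Z)$ with $A_W$, and so $\Delta(\Z)=A_W/A_V$.

\smallskip
\noindent\textsl{Lower bound.} The operator $\widetilde\theta\pi^{\otimes k}$
maps $V^{\otimes k}$ onto $\alt(\theta L^\vee)$. So it lies in $A_V$ if and
only if $\theta L^\vee\subseteq L$. We obtain an injection
\begin{equation}\label{eq:inj}
(\Z/n)^N\cong\End(L)/\Hom(L^\vee,L)\hookrightarrow A_W/A_V .
\end{equation}

\noindent\textsl{Upper bound.} Let $y\in\Q S_n$ represent an element of $A_W$,
and define
\[
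\beta\colon V^{\otimes k}\times V^{\otimes k}\to\Q/\Z,\qquad
\beta(u,u')=\langle yu,u'\rangle+\Z .
\]
Then $\beta=0$ if and only if $y$ represents an element of $A_V$. Let $Y$ be
the span of the words with a repeated letter, so that
$V^{\otimes k}=Y\oplus M_k$ is an orthogonal sum of submodules. By
Lemma~\ref{lem:quot}(1), $y$ preserves the lattice $M_j$ for $1\leq j<k$. It
therefore preserves $Y$ and $V^{\otimes k-1}$, which are direct sums of such
lattices. This gives the first two of the following properties, and the other
two are immediate.
\begin{enumerate}
\item $\beta(u,u')=0$ if $u$ or $u'$ lies in $Y$.
\item $\beta(u,u')=0$ if $u$ or $u'$ lies in $v\otimes V^{\otimes k-1}$. (Both
$u_0\mapsto v\otimes u_0$ and its adjoint are homomorphisms of
$\Z S_n$-modules.)
\item $\beta(u,u')=0$ if $u\in W^{\otimes k}$.
\item $\beta(\tau u,\tau u')=\beta(u,u')$ for each place permutation
$\tau\in S_k$.
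\end{enumerate}
Modulo $Y$ we have, for arbitrary indices,
\[
(v_i-v_j)^{\otimes2}\otimes(v_{l_3}-v_i)\otimes\dots\otimes(v_{l_k}-v_i)
\equiv-(v_i\otimes v_j+v_j\otimes v_i)\otimes v_{l_3}\otimes\dots\otimes v_{l_k}.
\]
By (1) and (3), it follows that $\beta(\tau u,u')=-\beta(u,u')$ for
$\tau=(1\,2)$. By (4), the same holds for every transposition, and in either
argument. Together with (1), this shows that $\beta$ factors through
$\Lambda^kV\times\Lambda^kV$. By (2), it factors through
$L^\vee\times L^\vee$. By (3), it factors through $(L^\vee/L)\times L^\vee$.

Hence $A_W/A_V$ embeds in $\Hom\bigl((L^\vee/L)\otimes L^\vee,\Q/\Z\bigr)$,
which has order $n^N$. So \eqref{eq:inj} is an isomorphism.
\end{proof}

\subsection{Reduction modulo a prime}
The next lemma is a standard argument on biendomorphism rings; compare
\cite[\S14]{AF}.

\begin{lemma}\label{lem:transfer}
Let $X$ and $Y$ be finite-dimensional self-dual $S_n$-modules over a field,
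and suppose that they generate each other. If $Y$ has the double centralizer
property, then so does $X$.
\end{lemma}

\begin{proof}
There is a surjection $q\colon X^{\oplus c}\to Y$, and by duality an injection
$\iota\colon Y\to X^{\oplus c}$. Let $\phi$ commute with $\End_{S_n}(X)$.
Acting diagonally, $\phi$ commutes with every homomorphism between direct sums
of copies of $X$. In particular it commutes with $\iota q$, so there is a
linear map $\psi$ on $Y$ with $\iota\psi=\phi\iota$ and $\psi q=q\phi$. For
$f\in\End_{S_n}(Y)$ we have
\[
\iota\psi fq=\phi\,\iota fq=\iota fq\,\phi=\iota f\psi q .
\]
So $\psi$ commutes with $f$, and is induced by some $y$ in the group algebra.
For any homomorphism $g\colon Y\to X$ we get $\phi gq=gq\phi=g\psi q=ygq$. The
images of such maps $g$ span $X$, so $\phi=y$ on $X$.
\end{proof}

\begin{proposition}\label{prop:p}
Let $2\leq k<n$, and let $p$ be a prime that is odd or does not divide $n$.
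Then the reduction map $C(\Z)\to C(\F_p)$ is surjective.
\end{proposition}

\begin{proof}
The map is well defined by Corollary~\ref{cor:rank}. We work over $\F_p$. If
$p\nmid n$, then $W$ is self-dual. By Lemmas~\ref{lem:quot}(2)
and~\ref{lem:transfer} and Theorem~\ref{thm:BDM}, $C(\F_p)$ is the image of
$\F_pS_n$, and we are done.

Now let $p$ be odd, let $s$ be the place permutation $(1\,2)$, and put
$X=(1+s)W^{\otimes k}$. We first show that $X$ has the double centralizer
property. The tensors $(v_i-v_j)^{\otimes2}$ with $i<j$ form a basis of the
symmetric tensors in $W\otimes W$. Hence
\[
X\cong\Ind_H^{S_n}W^{\otimes k-2},\qquad H=S_2\times S_{n-2}.
\]
The basis $v_1-v_2$, $v_i-\frac12(v_1+v_2)$ $(i\geq3)$ shows that $W$
restricts to $H$ as $\varepsilon\oplus V'$. Here $\varepsilon$ is the sign of
$S_2$, and $V'$ is the permutation representation of $S_{n-2}$. So $X$ is
self-dual, and it is a direct sum of modules of the following two kinds.
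\begin{itemize}
\item The module $\Ind_H^{S_n}V'^{\,\otimes k-2}$. It is generated by
$M'=M^{(n-k,2,1^{k-2})}$, and has $M'$ as a summand.
\item Modules $\Ind_H^{S_n}(\varepsilon^{\otimes k-2-j}\otimes V'^{\,\otimes j})$
with $j\leq k-3$. Each is a quotient of
$\Ind_{S_{n-2}}^{S_n}V'^{\,\otimes j}$, and so is generated by $M_{k-1}$.
\end{itemize}
Since $m\circ(1+s)=2m$, Lemma~\ref{lem:quot}(1) shows that $M_{k-1}$ is a
quotient of $X$. Thus $X$ and $M'\oplus M_{k-1}$ generate each other.

Let $\Sigma$ be the set of partitions strictly dominating $(n-k,1^k)$. Both
$M'$ and $M_{k-1}$ are isomorphic to modules $M^\lambda$ with
$\lambda\in\Sigma$. Conversely, let $\lambda\in\Sigma$. If $\lambda_1>n-k$,
then $M^\lambda$ is a quotient of $M_{k-1}$. Otherwise $\lambda_1=n-k$ and
$\lambda_2\geq2$, and $M^\lambda$ is a quotient of $M'$. So $X$ and
$\bigoplus_{\lambda\in\Sigma}M^\lambda$ generate each other. By
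Theorem~\ref{thm:Donkin} and Lemma~\ref{lem:transfer}, $X$ has the double
centralizer property.

Let $\phi\in C(\F_p)$. As $X$ is a direct summand of $W^{\otimes k}$, the map
$\phi$ preserves $X$ and commutes with $\End_{S_n}(X)$. After subtracting an
element of $\F_pS_n$, we may assume that $\phi(X)=0$. Since $\phi$ commutes
with place permutations, we then have $\tau\phi=\phi\tau=-\phi$ for every
transposition $\tau\in S_k$. As $p$ is odd, $\phi$ factors through $\wedge$
and takes values in the image of $\alt$. So $\phi$ is the reduction of some
$\widetilde\theta$, which lies in $C(\Z)$ by Proposition~\ref{prop:Z}.
\end{proof}

\subsection{The double centralizer theorem}

\begin{theorem}\label{thm:duality}
Let $n\geq3$ and $k\geq1$, and let $R$ be a commutative ring. The map
\[
RS_n\longrightarrow\End_{QP_k(n;R)}(W^{\otimes k})
\]
is surjective if and only if $n$ is invertible in $R$ or $k\geq n$. More
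precisely, there is a finite abelian $2$-group $\Theta$, depending only on $n$
and $k$, such that the cokernel is
\[
\Delta(R)\cong(R/nR)^N\oplus\Tor_1^\Z(\Theta,R).
\]
We have $\Theta=0$ if $n$ is odd, if $k=1$, or if $k\geq n$.
\end{theorem}

\begin{proof}
Suppose that $k\geq n$, so that $N=0$. By Lemma~\ref{lem:quot}(1),
$W^{\otimes k}$ maps onto $M_{n-1}\cong RS_n$. So it has a free direct summand
$RS_nu$. An element $\phi\in C(R)$ preserves this summand, so $\phi(u)=yu$ for
some $y\in RS_n$. Every vector of $W^{\otimes k}$ has the form $f(u)$ with
$f\in QP_k(n;R)$, and $\phi f(u)=f(yu)=yf(u)$. Thus $\Delta(R)=0$.

Now suppose that $k<n$, and consider the complex of free abelian groups
\[
\Z S_n\longrightarrow\End(W_\Z^{\otimes k})\xrightarrow{\ \delta\ }
\bigoplus_{d\in\cD_k}\End(W_\Z^{\otimes k}),\qquad
\delta(\phi)=(\phi\widehat d-\widehat d\phi)_d .
\]
By Theorem~\ref{thm:basis}, its middle homology after tensoring with $R$ is
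$\Delta(R)$. Let $\Theta$ be the torsion subgroup of the cokernel of $\delta$.
The universal coefficient theorem gives a split exact sequence
\[
0\to\Delta(\Z)\otimes R\to\Delta(R)\to\Tor_1^\Z(\Theta,R)\to0,
\]
and the first term is $(R/nR)^N$ by Proposition~\ref{prop:Z}. If $k=1$, then
$\delta=0$ and $\Theta=0$. If $k\geq2$, take $R=\F_p$. By
Proposition~\ref{prop:p}, $\Theta$ has no $p$-torsion unless $p=2$ and $n$ is
even. This proves the formula for $\Delta(R)$.

In particular $\Theta$ is killed by a power of $n$, so both summands vanish
when $n$ is invertible in $R$. If $n$ is not invertible, then the first
summand is nonzero, because $N>0$.
\end{proof}

\begin{corollary}
Let $n\geq3$ and $k\geq2$, and let $F$ be a field. Write $f^\lambda$ for the
number of standard tableaux of shape $\lambda$. The image of $FS_n$ in
$\End(W_F^{\otimes k})$ has dimension
\[
\sum_{\lambda\vdash n,\ \lambda_1\geq n-k}(f^\lambda)^2\ -\
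\begin{cases}\binom{n-1}{k}\binom{n-2}{k-1}&\text{if $n=0$ in $F$,}\\
0&\text{otherwise.}\end{cases}
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:quot}(2) and Young's rule, the sum is the rank of the map
$\Z S_n\to\End(W_\Z^{\otimes k})$. Since $\End(W_\Z^{\otimes k})/C(\Z)$ is
torsion-free, the torsion subgroup of the cokernel of this map is
$\Delta(\Z)\cong(\Z/n)^N$. So $N$ of its nonzero invariant factors equal $n$,
and the others equal $1$.
\end{proof}

\begin{remark}
The group $\Theta$ cannot be omitted from Theorem~\ref{thm:duality}. Let
$k=2$, let $n\geq4$ be even, and put $u=\sum_{i<j}(v_i-v_j)^{\otimes2}$. By
Example~\ref{ex:two}, $QP_2(n;\Z)$ is spanned by $1$ and the operators
$1+\bar{\mathsf s}$, $n\bar{\mathsf b}+\bar{\mathsf e}$ and
$n\bar{\mathsf e}$. These three take values in the kernel of $\wedge$, and
they multiply $u$ by the even numbers $2$, $2(n-1)$ and $n(n-1)$. So for every
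linear form $\xi$ on $\Lambda^2W_{\F_2}$, the map $\phi(w)=\xi(\wedge w)u$
lies in $C(\F_2)$.

Take $w=(v_1-v_2)\otimes(v_3-v_4)$, and choose $\xi$ with $\xi(\wedge w)=1$.
Then $m(w)=0$ over $\Z$, but $m(\phi(w))=(n-1)v\neq0$ over $\F_2$. Elements of
$C(\Z)$ are induced by $\Q S_n$, so they preserve the kernel of $m$. Hence
$\phi$ does not lift to $C(\Z)$, and $\Theta\neq0$.
\end{remark}

\end{document}
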